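# A closed graph that is countably chromatic exactly when the continuum hypothesis holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed graph on the Cantor space that has countable chromatic number if and only if the continuum hypothesis holds. We show that countable colorability of closed graphs is $\Pi^1_3$-hard in ZFC and $\Sigma^2_1$-complete in $L$. The same results hold for the loose number of Adams and Zapletal. In contrast, their main question has a simple answer: $\mathfrak b<\kappa(G)$ can be forced if and only if $G$ contains no continuous copy of one specific graph.

## 1. Introduction

A graph is a symmetric irreflexive relation. A graph $G$ on a Polish space $X$ is *closed* if its union with the diagonal is closed. Its chromatic number $\chi(G)$ is the least number of anticliques covering $X$. We work in ZFC, and no definability is required of these anticliques.

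Following Adams and Zapletal [AZ], a set $A\subseteq X$ is *loose at* $x$ if $x$ is not a limit of its neighbors in $A$. It is *loose* if it is loose at every point of $X$. The *loose number* $\lambda(G)$ is the least number of loose sets covering $X$. Every loose set is a countable union of anticliques [AZ, proof of Theorem 3.4].

Let $\kappa(G)$ be the least size of a subset of $X$ not covered by countably many compact anticliques, or $\infty$ if there is no such set. As usual, $\mathfrak b$ is the bounding number and $\mathfrak c=2^{\aleph_0}$.

### Previous results

For analytic graphs, countable *Borel* chromatic number is characterized by a single obstruction [KST]. So is countable coloring number [AZ]. Adams and Zapletal call the corresponding problem for $\chi$ and $\lambda$ "very difficult". They also leave open whether countable loose number persists to forcing extensions [AZ, §4].

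Positive results are known for special classes. Algebraic graphs [Sc] and closed Noetherian graphs [Za] are countably chromatic unless they have an uncountable clique. Chodounský and Zapletal [CZ] give sufficient conditions in terms of determined games.

The known negative results concern other notions. Countable colorability of a *hypergraph*, such as that of rectangles in the plane, can be equivalent to CH [EK]. Finite *Borel* chromatic number is $\Sigma^1_2$-complete [TV]. To my knowledge, no Borel graph was known whose countable colorability is independent of ZFC.

The main question of [AZ], Question 1.2, asks for which closed graphs $\mathfrak b<\kappa(G)$ is consistent. For compact $X$, they show that $\lambda(G)\le\aleph_0$ is sufficient. They also show that it is necessary that a certain poset $P_G$ add no dominating real. Their Question 4.9 asks whether one can always arrange $\mathfrak b=\aleph_1$.

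### New results

**Theorem A.** There is a closed graph $G_{\rm CH}$ on $2^\omega$, with a recursive code, for which ZFC proves:

1. every set of at most $\aleph_1$ vertices is a countable union of loose sets;
2. if $\mathfrak c>\aleph_1$, then $\chi(G_{\rm CH})>\aleph_0$.

Hence
$$\chi(G_{\rm CH})\le\aleph_0\iff\lambda(G_{\rm CH})\le\aleph_0\iff{\rm CH}.$$

CH can be forced without adding reals. So two models with the same $L(\mathbb R)$ can disagree about whether a closed graph is countably chromatic, and large cardinals do not prevent this. Theorem A also shows that countable loose number can be destroyed by forcing.

The next theorem rules out a simple characterization even under CH. A family $(G_p)_{p\in\omega^\omega}$ of closed graphs on $2^\omega$ is *recursive* if $\{(p,z,z'):z=z'\text{ or }z\mathrel{G_p}z'\}$ is $\Pi^0_1$.

**Theorem B.**

1. For every $\Sigma^1_2$ family $(\Gamma_p)$ of graphs on $\omega^\omega$, there is a recursive family $(G_p)$ such that ZFC proves $\chi(\Gamma_p)\le\aleph_0\iff\chi(G_p)\le\aleph_0$ for all $p$.
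2. For every $\Pi^1_3$ formula $\Phi$, there is a recursive family $(G_p)$ such that ZFC proves, for all $p$,
$$\Phi(p)\iff\chi(G_p)\le\aleph_0\iff\lambda(G_p)\le\aleph_0 .$$
The same holds for the sentence "$\omega_1^L$ is countable".
3. With ${\rm ZFC}+V=L$ in place of ZFC, item 2 holds for every $\Sigma^2_1$ formula.

Countable colorability is $\Sigma^2_1$ by its definition, so item 3 is optimal.

Finally, we answer Questions 1.2 and 4.9 of [AZ] in the setting of that paper, compact metrizable spaces. Let $\mathbb B$ be the graph on $2^\omega$ that joins $x$ to $(x{\restriction}n)^\frown0^\omega$ whenever these points are distinct [AZ, Example 5.2].

**Theorem C.** For a closed graph $G$ on a compact metrizable space $X$, the following are equivalent.

1. There is no continuous injective homomorphism from $\mathbb B$ to $G$.
2. For every countable $Q\subseteq X$, the space $X$ is a countable union of sets that are loose at every point of $Q$.
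3. For every regular $\theta=\theta^{\aleph_0}>\aleph_1$, some ccc extension satisfies $\mathfrak b=\aleph_1$ and $\kappa(G)\ge\mathfrak c=\theta$.
4. Some forcing extension satisfies $\mathfrak b<\kappa(G)$.

In item 3 we have $\kappa(G)=\theta$, except in the trivial case $\kappa(G)=\infty$.

## 2. Graded graphs

Write $\mathcal N=\omega^\omega$. A *graded graph* on a set $X$ is a sequence $\mathbf G=(G_k)_{k\in\omega}$ of graphs on $X$ with $G_0\supseteq G_1\supseteq\cdots$. A set $A\subseteq X$ is

* *thin* if it is a $G_k$-anticlique for some $k$;
* *loose* if for every $x\in X$ there is $k$ such that $x$ has no $G_k$-neighbor in $A$.

We call $\mathbf G$ *$\sigma$-thin*, or *$\sigma$-loose*, if $X$ is a countable union of thin, or loose, sets. The complexity of $\mathbf G$ is that of $\{(k,x,y):x\mathrel{G_k}y\}$.

A graded graph on a subset of $\mathcal N$ is regarded as one on $\mathcal N$ by giving the other points no neighbors. This affects neither property. Tuples of reals are coded by reals in the usual way.

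The following lemma turns analytic graded graphs into closed graphs. Its diagonal argument adapts that of Todorčević's example ([To]; see [AZ, Example 5.1]).

**Lemma 2.1.** For every analytic graded graph $\mathbf G$ on $\mathcal N$ there are a closed graph $G^*$ on $2^\omega$, a co-countable set $Z\subseteq2^\omega$ and a map $\pi:Z\to\mathcal N$ such that:

1. $\chi(G^*)\le\aleph_0$ if and only if $\mathbf G$ is $\sigma$-thin;
2. if $A$ is loose for $\mathbf G$, then $\pi^{-1}(A)$ is loose for $G^*$.

In particular, if $\mathbf G$ is $\sigma$-loose, then $\lambda(G^*)\le\aleph_0$. A $\Sigma^1_1$ family of graded graphs yields a recursive family of closed graphs.

*Proof.* Choose closed sets $F_k\subseteq\mathcal N^3$ with $x\mathrel{G_k}y\iff\exists r\,(x,y,r)\in F_k$. Let $Z=(\omega\times2)^\omega$, and write its points as $v=(a,e)$ with $a\in\mathcal N$ and $e\in2^\omega$.

Partition $\omega$ recursively into infinite sets $I,I_0,I_1,\dots$ with $\min I_k\ge k$. Fix recursive homeomorphisms $\omega^I\cong\mathcal N$ and $\omega^{I_k}\cong Z\times\mathcal N$. Through them, $a{\restriction}I$ codes a point $\pi(v)\in\mathcal N$, and $a{\restriction}I_k$ codes a pair $(f_k(v),r_k(v))\in Z\times\mathcal N$. The set
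$$C_k=\{(v,v'):v'=f_k(v)\text{ and }(\pi(v),\pi(v'),r_k(v))\in F_k\}$$
is closed in $Z^2$.

Identify $v=(a,e)$ with the binary sequence
$$e(0)\,1^{a(0)}\,0\;\;e(1)\,1^{a(1)}\,0\;\cdots .$$
This embeds $Z$ homeomorphically in $2^\omega$. Every binary sequence parses uniquely, either into infinitely many blocks of the form $e1^a0$, or into finitely many such blocks followed by a last block $e1^\omega$. So $2^\omega\setminus Z$ is countable.

Call the position at which block number $k$ begins the *$k$-th mark*, counting from $0$. Whether $m$ is the $k$-th mark of $z$ depends only on $z{\restriction}m$.

Write $Z^2\setminus C_k$ as a union of basic open rectangles, and remove the corresponding binary rectangles from $(2^\omega)^2$. This leaves a closed set $\hat C_k$ with $\hat C_k\cap Z^2=C_k$. Join $z\ne z'$ in $G^*$ if, for some $k$, they first differ at their $k$-th mark and one of $(z,z')$, $(z',z)$ lies in $\hat C_k$. Call $k$ the *level* of this edge.

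The longest common initial segment of $z$ and $z'$ is locally constant off the diagonal, so $G^*$ is closed. The construction is effective, uniformly in a parameter.

The map $\pi$ sends each edge of level $k$ within $Z$ to a $G_k$-edge. Edges within a basic set $[s]\subseteq Z$, where $s\in(\omega\times2)^k$, have level at least $k$. So if $A$ is loose, then $\pi^{-1}(A)$ is loose at every point of $Z$. A point outside $Z$ has only finitely many marks, so it is not a limit of its neighbors at all. This proves item 2.

Likewise, if $A$ is a $G_k$-anticlique and $|s|=k$, then $\pi^{-1}(A)\cap[s]$ is a $G^*$-anticlique. This proves the "if" part of item 1.

Conversely, let $c:2^\omega\to\omega$ be a proper coloring of $G^*$. For $n\in\omega$ and $s\in(\omega\times2)^n$, put
$$B_s=\{\pi(v):v\in[s],\ c(v)=n\},\qquad A_s=\{x\in B_s:x\text{ has no $G_n$-neighbor in }B_s\}.$$
Each $A_s$ is thin. We show that these sets cover $\mathcal N$.

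Given $x$, we build a point $v=(a,e)$. First choose $a{\restriction}I$ so that $\pi(v)=x$. At stage $n$ we choose $a{\restriction}I_n$ and $e(n)$. The sequence $s_n=v{\restriction}n$ is already determined, since $\min I_k\ge n$ for $k\ge n$.

Suppose $x$ has a $G_n$-neighbor in $B_{s_n}$. Pick $v'=(a',e')\in[s_n]$ of color $n$, and $r$ with $(x,\pi(v'),r)\in F_n$. Arrange that $f_n(v)=v'$, $r_n(v)=r$ and $e(n)\ne e'(n)$. This makes $v$ adjacent to $v'$, so $c(v)\neq n$. If $x$ has no such neighbor, choose arbitrarily.

Now let $n=c(v)$. The second case must have occurred at stage $n$, and $v$ itself witnesses $x\in B_{s_n}$. So $x\in A_{s_n}$. ∎

**Notation.** For $y,y'\in2^\omega$, write $y\approx_ky'$ if $y\ne y'$ and $y{\restriction}k=y'{\restriction}k$. For fixed $y$ and $y'$, this holds for only finitely many $k$.

The expression $y,y'\le_Tz,z'$ means that each of $y,y'$ is Turing reducible to each of $z,z'$.

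We write $\exists^cy\,\varphi(y)$ if every real is computable from some $y\in2^\omega$ satisfying $\varphi$. Every countable set of reals has a $\le_T$-upper bound, so
$$\exists^cy\,\exists n\in\omega\ \varphi(n,y)\ \Longrightarrow\ \exists n\in\omega\ \exists^cy\ \varphi(n,y).\tag{1}$$

## 3. Proof of Theorem A

Let $T$ be the set of nonempty finite binary sequences. For $t\in T$, let $t^*$ be $t$ with its last bit changed. Let $U=(2^\omega)^T$, identified recursively with $2^\omega$.

On $X=U\times2^\omega\times2^\omega$, let $(u,z,w)\mathrel{G_k}(u',z',w')$ hold if

* **(a)** $w{\restriction}k=w'{\restriction}k$, and every $t\in T$ with $t\subseteq w{\restriction}k$ satisfies
$$u(t)=u'(t)\quad\text{and}\quad u(t^*)\approx_ku'(t^*);$$
* **(b)** $z\approx_kz'$ and $u,u'\le_Tz,z'\le_Tw,w'$.

This is an arithmetical graded graph $\mathbf G$. Let $G_{\rm CH}$ be the closed graph that Lemma 2.1 assigns to it. Theorem A follows from that lemma and Propositions 3.1 and 3.3 below.

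Under CH, clause (a) will handle all branches $w$ except one for each labelled tree $u$, and clause (b) will handle the remaining branch. Clause (b) is a Turing-degree version of the interleaving used in Specker graphs. Edges whose required pattern grows with their level also appear in [LH].

**Proposition 3.1.** Every $Y\subseteq X$ with $|Y|\le\aleph_1$ is a countable union of loose sets.

*Proof.* Let $D=\{u(t):(u,z,w)\in Y,\ t\in T\}$, and well-order $D$ by $\preceq$ in type at most $\omega_1$. Choose functions $g_n:D\to D$ with $\{g_n(y):n\in\omega\}=\{y':y'\preceq y\}$.

For $u\in D^T$, define a branch $b(u)\in2^\omega$ by always moving to a child with $\preceq$-least label. Thus $u(t)\preceq u(t^*)$ for all $t\in T$ with $t\subseteq b(u)$.

*Vertices with $w\ne b(u)$.* Let $t$ be the shortest initial segment of $w$ not contained in $b(u)$. Then $t^*\subseteq b(u)$, so $u(t^*)\preceq u(t)$. Hence these vertices are covered by the countably many sets
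$$A_{t,n}=\{(u,z,w)\in Y:t\subseteq w,\ u(t^*)=g_n(u(t))\}.$$
Fix any $(u',z',w')\in X$. If it has a $G_k$-neighbor in $A_{t,n}$ with $k\ge|t|$, then (a) gives $u'(t)\in D$ and $g_n(u'(t))\approx_ku'(t^*)$. This can hold for only finitely many $k$. So $A_{t,n}$ is loose.

*Vertices with $w=b(u)$.* Choose an increasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of countable subsets of $2^\omega$, each closed downward under $\le_T$ and closed under the partial function $b$. Do this so that their union contains $u$ for all $(u,z,w)\in Y$.

On this union, let $\rho(y)=\min\{\alpha:y\in M_\alpha\}$. Choose $\iota:2^\omega\to\omega$ injective on each fiber of $\rho$. The remaining vertices are covered by the sets
$$B_i=\{(u,z,w)\in Y:w=b(u),\ \iota(z)=i\}.$$
Fix $(u',z',w')\in X$, and let $(u,z,w)\in B_i$ be a $G_k$-neighbor of it. By (b), $u\le_Tz,z'\le_Tb(u)$. So $\rho(z)$ and $\rho(z')$ are defined and lie between $\rho(u)$ and $\rho(b(u))$. Since $\rho(b(u))\le\rho(u)$, they are equal.

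Thus $z$ is the unique real with $\rho(z)=\rho(z')$ and $\iota(z)=i$. It does not depend on $k$ or on the chosen neighbor. Now $z\approx_kz'$ bounds $k$, so $B_i$ is loose. ∎

For a function $u$ on $T$ and $s\in2^{<\omega}$, write $u[s]=(u(s{\restriction}1),\dots,u(s{\restriction}|s|))$. The next lemma is a variant of the splitting argument behind the Baumgartner–Taylor theorem that every club in $[\omega_2]^{\aleph_0}$ has size at least $\mathfrak c$ [BT].

**Lemma 3.2.** Let $|R|\ge\aleph_2$, and let $F$ assign a countable subset of $R$ to each finite sequence from $R$. Then there is $u:T\to R$ such that $u(t^*)\notin F(u[s])$ whenever $t\in T$ and $t\subseteq s\in2^{<\omega}$.

*Proof.* We may assume $\omega_2\subseteq R$. Let $E=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega\}$. For $\alpha\in E$, choose a countable $N_\alpha\subseteq R$ that is closed under $F$ and contains a cofinal subset of $\alpha$. For $S\subseteq E$, write $S(\xi)=\{\alpha\in S:\xi\in N_\alpha\}$.

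*Claim.* For every stationary $S\subseteq E$ there are $\xi,\eta<\omega_2$ such that $S(\xi)\setminus S(\eta)$ and $S(\eta)\setminus S(\xi)$ are both stationary.

Let $J=\{\xi<\omega_2:S(\xi)\text{ is stationary}\}$. Given $\beta<\omega_2$, pick a member of $N_\alpha\cap(\beta,\alpha)$ for each $\alpha\in S$ above $\beta$. Fodor's lemma then gives a member of $J$ above $\beta$. So $|J|=\aleph_2$.

Write $\xi\trianglelefteq\eta$ if $S(\xi)\setminus S(\eta)$ is nonstationary. Each $\xi\in J$ has only countably many $\eta$ with $\xi\trianglelefteq\eta$. Otherwise, since a union of $\aleph_1$ nonstationary subsets of $\omega_2$ is nonstationary, some $\alpha\in S(\xi)$ would have $\aleph_1$ such $\eta$ in the countable set $N_\alpha$.

Take $J_0\subseteq J$ of size $\aleph_1$. Choose $\eta\in J$ such that $\xi\trianglelefteq\eta$ fails for all $\xi\in J_0$. Then choose $\xi\in J_0$ such that $\eta\trianglelefteq\xi$ fails. This proves the claim.

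Put $S_\emptyset=E$. Given the stationary set $S_s$, take $\xi,\eta$ from the claim and set
$$u(s^\frown0)=\xi,\quad S_{s^\frown0}=S_s(\xi)\setminus S_s(\eta),\qquad u(s^\frown1)=\eta,\quad S_{s^\frown1}=S_s(\eta)\setminus S_s(\xi).$$
For any $s$, pick $\alpha\in S_s$. For every $t\in T$ with $t\subseteq s$, the set $N_\alpha$ contains $u(t)$ and omits $u(t^*)$. Hence $F(u[s])\subseteq N_\alpha$, and $u$ is as required. ∎

**Proposition 3.3.** If $\mathfrak c\ge\aleph_2$, then $\mathbf G$ is not $\sigma$-thin.

*Proof.* Suppose $X=\bigcup_nA_n$, where $A_n$ is a $G_{k_n}$-anticlique. By splitting each piece into finitely many, we may assume that the following are constant for $(u,z,w)\in A_n$:

* $z{\restriction}k_n$;
* $u(t){\restriction}k_n$, for each $t\in T$ with $|t|\le k_n$;
* $w{\restriction}k_n$, whose value we call $s_n$.

By (1), applied twice, the sets
$$U_n=\{u:\exists^cz\,\exists^cw\ (u,z,w)\in A_n\}$$
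cover $U$. For each $n$ and each finite sequence $\bar y$ of reals, choose $u_{n,\bar y}\in U_n$ with $u_{n,\bar y}[s_n]=\bar y$, if there is one. Let $F(\bar y)$ be the union, over $n$, of the ranges of the chosen functions $u_{n,\bar y}$. This set is countable.

Apply Lemma 3.2 with $R=2^\omega$ to get $u\in U$. Take $n$ with $u\in U_n$, and let $u'=u_{n,u[s_n]}$. Then for all $t\in T$ with $t\subseteq s_n$,
$$u(t)=u'(t)\quad\text{and}\quad u(t^*)\ne u'(t^*).$$

Since $u,u'\in U_n$, there are $z,z'\ge_Tu,u'$ such that $\exists^cw\,(u,z,w)\in A_n$ and $\exists^cw'\,(u',z',w')\in A_n$. We can take $z'$ strictly above $z$, so that $z\ne z'$. Choose corresponding $w,w'\ge_Tz,z'$.

By the constancy assumptions, $(u,z,w)$ and $(u',z',w')$ satisfy (a) and (b) with $k=k_n$. Both lie in $A_n$, a contradiction. ∎

## 4. Proof of Theorem B

Let ${\rm LO}$ be the space of linear orders on $\omega$, and ${\rm WO}$ the set of well-orders. For $W\in{\rm WO}$, let $|W|$ be its order type, and let $e_W:\omega\to|W|$ be the isomorphism from $W$ onto $|W|$.

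### From $\Sigma^1_2$ to analytic

We attach a linear order to each vertex, and arrange that the vertices with ill-founded orders can always be colored. The use of a well-ordering for this purpose is inspired by the prediction argument of Hardin and Taylor [HT].

**Proposition 4.1.** For every $\Sigma^1_2$ graded graph $\mathbf G$ on $\mathcal N$ there is, uniformly in parameters, a $\Sigma^1_1$ graded graph $\mathbf H$ such that:

1. $\mathbf H$ is $\sigma$-thin if and only if $\mathbf G$ is;
2. $\mathbf H$ is $\sigma$-loose if $\mathbf G$ is.

*Proof.* By the normal form theorem, there is a map $(k,x,y,r)\mapsto L_{k,x,y,r}\in{\rm LO}$, recursive in the parameter, such that
$$x\mathrel{G_k}y\iff\exists r\ L_{k,x,y,r}\in{\rm WO}.$$
For $W\in{\rm LO}$, write $x\mathrel{G^W_k}y$ if for every $j\le k$ there are $r,r'$ such that $L_{j,x,y,r}$ and $L_{j,y,x,r'}$ embed into $W$. This relation is $\Sigma^1_1$, symmetric, and decreasing in $k$.

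If $W\in{\rm WO}$, then $G_k^W\subseteq G_k$. Conversely, every $G_k$-edge lies in $G_k^W$ for all sufficiently long $W\in{\rm WO}$.

On $Y=\mathcal N\times{\rm LO}\times(2^\omega)^\omega$, let $(x,W,z)\mathrel{H_k}(x',W',z')$ hold if

* $x\mathrel{G_k^W}x'$ and $x\mathrel{G_k^{W'}}x'$;
* $W$ and $W'$ agree on $\{0,\dots,k\}$;
* $z_a\approx_kz'_a$ for all $a\le k$;
* $z_a,z'_a\le_Tz_b,z'_b$ whenever $a,b\le k$ and $a<_Wb$.

This is a $\Sigma^1_1$ graded graph.

*Step 1: the vertices with $W\notin{\rm WO}$ are covered by countably many loose sets, and by countably many thin sets.*

Fix a well-ordering of $2^\omega$, and let $\rho(y)$ be the position of the first real that computes $y$. Then $\rho$ has countable fibers, and $y\le_Ty'$ implies $\rho(y)\le\rho(y')$. Let $\iota:2^\omega\to\omega$ be injective on each fiber.

If $a_0>_Wa_1>_W\cdots$, the ordinals $\rho(z_{a_{2n}})$ cannot be strictly decreasing. So every vertex with $W\notin{\rm WO}$ lies in one of the sets
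$$D_{a,b,c,i}=\{(x,W,z):a<_Wb<_Wc,\ \rho(z_c)\le\rho(z_a),\ \iota(z_b)=i\}.$$
Suppose $(x',W',z')$ has an $H_k$-neighbor $(x,W,z)$ in this set, with $k\ge a,b,c$. Then $z_a\le_Tz_b,z'_b\le_Tz_c$, so $\rho(z_b)=\rho(z'_b)$. Thus $z_b$ is determined by $z_b'$ and $i$, and $z_b\approx_kz'_b$ bounds $k$. So the set is loose.

It is also thin. If both vertices were in it, we would get $z_b=z_b'$, contradicting $z_b\approx_kz'_b$.

*Step 2: covers of $\mathbf G$ give covers of $\mathbf H$.*

If $A$ is thin, or loose, for $\mathbf G$, then so is $A\times{\rm WO}\times(2^\omega)^\omega$ for $\mathbf H$. This holds because $G_k^W\subseteq G_k$ for $W\in{\rm WO}$. Together with Step 1, this proves item 2 and the "if" part of item 1.

*Step 3: if $\mathbf H$ is $\sigma$-thin, so is $\mathbf G$.*

Let $Y=\bigcup_nB_n$, where $B_n$ is an $H_{k_n}$-anticlique. We may assume that $W{\restriction}\{0,\dots,k_n\}$, and $z_a{\restriction}k_n$ for each $a\le k_n$, are constant on $B_n$.

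Given $W$ and $n$, put $k=k_n$ and list $\{0,\dots,k\}$ as $a_0<_W\dots<_Wa_k$. Call $(x,W)$ *$n$-large* if
$$\exists^cz_{a_0}\cdots\exists^cz_{a_k}\ \exists(z_a)_{a>k}\quad(x,W,z)\in B_n.\tag{2}$$

We claim that if $W\in{\rm WO}$, then $(x,W)$ is $n$-large for some $n$. Suppose not. For each $n$, the negation of (2) provides functions $h_{n,0},\dots,h_{n,k_n}$ such that $(x,W,z)\notin B_n$ whenever
$$z_{a_i}\ge_Th_{n,i}(z_{a_0},\dots,z_{a_{i-1}})\quad\text{for all }i\le k_n .$$
Here the list $(a_i)$ depends on $n$. Each $z_a$ is subject to countably many of these requirements, and they refer only to reals $z_b$ with $b<_Wa$. So all of them can be met by recursion along $W$. The resulting vertex lies in no $B_n$, which is impossible.

Let $A_n$ be the set of $x$ such that $(x,W)$ is $n$-large for well-orders $W$ of arbitrarily large countable type. By the claim and the regularity of $\omega_1$, the sets $A_n$ cover $\mathcal N$.

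Suppose $x,x'\in A_n$ are $G_k$-adjacent, where $k=k_n$. Choose $W,W'\in{\rm WO}$ with $(x,W)$ and $(x',W')$ both $n$-large, and long enough that $(x,x')\in G_k^W\cap G_k^{W'}$. Both orders occur in $B_n$, so they give the same list $a_0,\dots,a_k$.

Go through the quantifiers of (2) for the two pairs in parallel. At step $i$, choose distinct witnesses $z_{a_i},z'_{a_i}$ that compute all witnesses chosen at earlier steps. This produces two $H_k$-adjacent members of $B_n$, a contradiction. So each $A_n$ is thin. ∎

Applying Proposition 4.1 and Lemma 2.1 to the constant sequence $G_k=\Gamma_p$ proves Theorem B(1).

### Expressing nonstationarity

**Proposition 4.2.** Let $(S_x)_{x\in\mathcal N}$ be subsets of $\omega_1$ such that $\{(x,W):W\in{\rm WO},\ |W|\in S_x\}$ is $\Sigma^1_2$. There is, uniformly in parameters, a closed graph $G$ on $2^\omega$ such that
$$\text{every $S_x$ is nonstationary}\iff\lambda(G)\le\aleph_0\iff\chi(G)\le\aleph_0 .$$

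*Proof.* We may assume that each $S_x$ consists of infinite ordinals. Take as vertices the triples $(x,W,R)$ with $W,R\in{\rm WO}$ and $|W|\in S_x$. Let $(x,W,R)\mathrel{G_k}(x',W',R')$ hold if

* $x=x'$, $|W|\ne|W'|$ and $e_W{\restriction}k=e_{W'}{\restriction}k$;
* $|W'|\in\{e_R(j):j\ge k\}$ and $|W|\in\{e_{R'}(j):j\ge k\}$.

This graded graph is $\Sigma^1_2$. By Proposition 4.1 and Lemma 2.1, it suffices to show that it is $\sigma$-loose if all $S_x$ are nonstationary, and not $\sigma$-thin otherwise.

Suppose each $S_x$ is disjoint from a club $C_x$ with $0\in C_x$. For $\alpha\in S_x$, let $\gamma_x(\alpha)=\max(C_x\cap\alpha)$. This function is regressive and has countable fibers. Choose $\iota_x:S_x\to\omega$ injective on each fiber. The vertices are covered by the sets
$$A_{n,i}=\{(x,W,R):e_W(n)=\gamma_x(|W|),\ \iota_x(|W|)=i\}.$$
Suppose a fixed vertex $(x,W',R')$ has a $G_k$-neighbor $(x,W,R)\in A_{n,i}$ with $k>n$. Then $|W|$ is the unique $\alpha$ with $\gamma_x(\alpha)=e_{W'}(n)$ and $\iota_x(\alpha)=i$. Moreover $k\le e_{R'}^{-1}(\alpha)$. So $A_{n,i}$ is loose.

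Now suppose some $S_x$ is stationary, and the vertices are covered by $G_{k_n}$-anticliques $A_n$. For each $\alpha\in S_x$, fix $W_\alpha$ of type $\alpha$. Choose $n(\alpha)$ such that $(x,W_\alpha,R)\in A_{n(\alpha)}$ for $R$ of arbitrarily large countable type.

On a stationary set, $n(\alpha)$ has a constant value $n$. Put $k=k_n$. By Fodor's lemma, $e_{W_\alpha}{\restriction}k$ is constant on a smaller stationary set. Take a subset $J$ of it with $|J|=2k+2$. For $\alpha\in J$, choose $R_\alpha$ with $|R_\alpha|>\max J$ and $(x,W_\alpha,R_\alpha)\in A_n$.

Each $R_\alpha$ lists at most $k$ members of $J$ at indices below $k$. Since $k(2k+2)<\binom{2k+2}2$, there are distinct $\alpha,\beta\in J$ with $\beta\notin e_{R_\alpha}[k]$ and $\alpha\notin e_{R_\beta}[k]$. Their vertices are $G_k$-adjacent, a contradiction. ∎

*Proof of Theorem B(2).* Write $\Phi(p)$ as $\forall x\,\exists r\ L_{p,x,r}\in{\rm WO}$, with $L_{p,x,r}$ recursive in $(p,x,r)$. Let $S_{p,x}$ be the set of $\alpha<\omega_1$ into which no $L_{p,x,r}$ embeds. This set is $\Pi^1_1$ in the codes. It is bounded if some $L_{p,x,r}$ is a well-order, and equals $\omega_1$ otherwise. Apply Proposition 4.2 with parameter $p$.

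For "$\omega_1^L$ is countable", use the single set $\{\alpha:\alpha\text{ is countable in }L\}$, which is $\Sigma^1_2$ in the codes. ∎

*Proof of Theorem B(3).* We use a known condensation argument; compare [FHK]. Assume $V=L$. Let $\Phi(p)$ be $\exists A\subseteq\mathcal N\ \varphi(A,p)$, where $\varphi$ quantifies only over reals and integers.

Call $\alpha<\omega_1$ *$p$-good* if $p\in L_\alpha$ and, for some $\beta>\alpha$,
$$L_\beta\models{\rm ZFC}^-+\ \alpha=\omega_1\ +\ \text{every real is in }L_\alpha\ +\ \Phi(p).$$
Let $S_p$ be the set of $\alpha<\omega_1$ that are not $p$-good. Then $\alpha\in S_p$ if and only if there is a countable $\gamma$ such that $\alpha$ is countable in $L_\gamma$ and no $\beta<\gamma$ witnesses goodness. This is $\Sigma_1$ over the hereditarily countable sets, hence $\Sigma^1_2$ in the codes. By Proposition 4.2, it suffices to show that $\Phi(p)$ holds exactly when $S_p$ is nonstationary.

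The model $L_{\omega_2}$ contains all sets of reals, so it is correct about $\Phi(p)$. If $\Phi(p)$ holds, then by condensation $M\cap\omega_1$ is $p$-good for every countable $M\prec L_{\omega_2}$ containing $p$. So $S_p$ is nonstationary.

Suppose $\Phi(p)$ fails, and let $C\subseteq\omega_1$ be a club. Let $M\prec L_{\omega_2}$ consist of the elements definable from $p$ and $C$. Let $L_\delta$ be its transitive collapse, and let $\alpha=M\cap\omega_1$, so that $\alpha\in C$. Suppose $\beta$ witnesses that $\alpha$ is $p$-good.

If $\beta>\delta$, then $L_\beta$ sees that every element of $L_\delta$ is definable in $L_\delta$ from $p$ and $C\cap\alpha$. So $\alpha$ is countable in $L_\beta$, a contradiction.

If $\beta\le\delta$, then $L_\beta\subseteq L_\delta$ and the two models have the same reals. So $L_\delta\models\Phi(p)$, again a contradiction.

Hence $\alpha\in S_p\cap C$, and $S_p$ is stationary. ∎

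## 5. Proof of Theorem C

Fix a compatible metric $d$ on $X$. "Loose at $Q$" means loose at every point of $Q$.

For $t\in\omega^{<\omega}$, let $\hat t=0^{t(0)}1\,0^{t(1)}1\cdots0^{t(|t|-1)}1$. The points $\hat t0^\omega$ form the set $Q_0$ of eventually zero sequences. The edges of $\mathbb B$ are exactly the pairs $\{\hat t0^\omega,x\}$ with $x\in[\hat t]$ and $x\ne\hat t0^\omega$.

Being an injective homomorphism from $\mathbb B$ to $G$ is a Borel condition on $G$ and a point of the Polish space $C(2^\omega,X)$. So condition 1 of Theorem C is $\Pi^1_1$, and it is absolute to forcing extensions.

### Conditions 2 and 4 each imply condition 1

Let $\phi$ be a continuous injective homomorphism from $\mathbb B$ to $G$. Each point of $Q_0$ is $\mathbb B$-adjacent to all other points near it. So if $A$ is loose at $\phi[Q_0]$, then $\phi^{-1}(A)$ has no accumulation point in $Q_0$. In particular, $\phi^{-1}(A)$ is nowhere dense. By the Baire category theorem, condition 2 fails.

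Every compact anticlique $K$ is loose, so $\phi^{-1}(K)\setminus Q_0$ is compact. The space $2^\omega\setminus Q_0$ is homeomorphic to $\mathcal N$. It therefore has a subset of size $\mathfrak b$ not covered by countably many of its compact subsets. The $\phi$-image of that set witnesses $\kappa(G)\le\mathfrak b$.

This argument applies in every forcing extension, so condition 4 fails.

### Condition 1 implies condition 2

We use a construction in the style of the Hurewicz–Kechris theorem [Ke]. Suppose condition 2 fails for $Q$. Let $\mathcal I$ be the $\sigma$-ideal generated by the sets loose at $Q$, so that $X\notin\mathcal I$. For $q\in Q$ and $m\in\omega$, the set
$$N(q,m)=\{x:x\mathrel Gq,\ 2^{-m-1}\le d(x,q)\le2^{-m}\}$$
is closed.

If $A\notin\mathcal I$, then some $q\in Q$ has $A\cap N(q,m)\notin\mathcal I$ for infinitely many $m$. Otherwise, remove from $A$ those sets $A\cap N(q,m)$ that lie in $\mathcal I$. There are countably many of them, and what remains is loose at $Q$. This would give $A\in\mathcal I$.

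We define closed sets $A_t\notin\mathcal I$ for $t\in\omega^{<\omega}$, starting with $A_\emptyset=X$. Given $A_t$, choose $q_t$ as above. Choose $|t|<m_0<m_1<\cdots$ with $m_{n+1}\ge m_n+2$ such that
$$A_{t^\frown n}:=A_t\cap N(q_t,m_n)\notin\mathcal I.$$
These sets are pairwise disjoint and have diameter at most $2^{-|t|}$. They consist of neighbors of $q_t$ and converge to $q_t$. In particular, $q_t\in A_t$.

Put $\phi(\hat t0^\omega)=q_t$. For $y\in\mathcal N$, send $0^{y(0)}10^{y(1)}1\cdots$ to the unique point of $\bigcap_nA_{y\restriction n}$. Then $\phi$ maps $[\hat t]$ into $A_t$.

The map $\phi$ is injective, because the sets $A_{t^\frown n}$ are disjoint and omit $q_t$. It is continuous on $Q_0$ by the convergence, and elsewhere by the diameter bound. It is a homomorphism by the description of the edges of $\mathbb B$. So condition 1 fails.

### Condition 1 implies condition 3

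The poset $P_G$ consists of pairs $p=(a_p,o_p)$, where $a_p$ is a finite anticlique and $o_p\supseteq a_p$ is open. Stronger conditions enlarge $a_p$ and shrink $o_p$. Thus $p$ and $r$ are compatible exactly when $a_p\cup a_r$ is an anticlique contained in $o_p\cap o_r$.

We use three known facts.

* **(F1)** $P_G$ forces that the closure of the union of the sets $a_p$, for $p$ in the generic filter, is a compact anticlique [AZ, Proposition 2.2].
* **(F2)** If $G$ has no perfect clique, then $P_G$ is ccc ([To]; [AZ, Theorem 3.9]).
* **(F3)** Let $\mathcal F\subseteq\mathcal N$ be $\le^*$-unbounded, and suppose every countable subset of $\mathcal F$ has a $\le^*$-upper bound in $\mathcal F$. If each iterand of a finite support ccc iteration preserves the unboundedness of $\mathcal F$, so does the iteration ([BJ, §6.5]; [AZ, Fact 4.8]).

**Lemma 5.1.** If $P_G$ is ccc and condition 2 holds, then $P_G$ preserves the unboundedness of every subset of $\mathcal N$.

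*Proof.* Let $\dot z$ be a name for a member of $\mathcal N$. For each $k$, fix a countable maximal antichain $D_k$ of conditions deciding $\dot z(k)$. Let $Q=\bigcup\{a_r:r\in\bigcup_kD_k\}$. By condition 2, $X$ is an increasing union of sets $X_m$ that are loose at $Q$.

Fix a countable base of $X$ closed under finite unions. A *type* is a tuple $\tau=(m,B_0,\dots,B_{n-1},O)$, where $m\in\omega$ and the other entries are basic open sets. We require that the closures $\overline{B_j}$ be pairwise disjoint subsets of $O$, with no edges between different ones.

Let $P_\tau$ consist of the conditions $(\{x_j:j<n\},o)$ with $x_j\in B_j\cap X_m$ and $o\supseteq O$. There are countably many types. Since $G$ is closed, the sets $P_\tau$ cover $P_G$.

*Claim.* For all $\tau$ and $k$, there is a finite $E\subseteq D_k$ such that every member of $P_\tau$ is compatible with a member of $E$.

Suppose not, and list $D_k$ as $r_0,r_1,\dots$. Choose $p_l=(\{x^l_j:j<n\},o_l)\in P_\tau$ incompatible with $r_0,\dots,r_l$. By compactness, we may pass to a subsequence along which $x_j^l\to x_j\in\overline{B_j}$ for each $j$.

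Then $(\{x_j:j<n\},O)$ is a condition, so it is compatible with some $r\in D_k$. Hence $a_r\subseteq O\subseteq o_l$ for all $l$, and $x_j^l\in o_r$ for large $l$.

Let $q\in a_r$ and $j<n$. If $q\ne x_j$, then $q$ is not adjacent to $x_j$. As $G$ is closed, $q$ is not adjacent to $x_j^l$ for large $l$. If $q=x_j$, the same conclusion holds because $X_m$ is loose at $q$. So $p_l$ is compatible with $r$ for all large $l$. This contradiction proves the claim.

Let $y_\tau(k)$ bound the values of $\dot z(k)$ decided by members of $E$. Choose $y$ with $y_\tau\le^*y$ for all $\tau$. Let $f$ be a ground model function, and suppose some $p\in P_\tau$ forces $f(k)\le\dot z(k)$ for all $k\ge k_0$. By the claim, $f(k)\le y_\tau(k)$ for all $k\ge k_0$, so $f\le^*y$. Thus any ground model family bounded by $\dot z$ was already bounded by $y$. ∎

Now assume condition 1. It holds in every extension, and hence so does condition 2. It also excludes perfect cliques, since any continuous injection of $2^\omega$ into a clique is a homomorphism from $\mathbb B$. So in every extension, $P_G$ is ccc by (F2) and preserves unbounded families by Lemma 5.1.

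First iterate Hechler forcing $\omega_1$ times with finite support. This gives a $\le^*$-increasing unbounded family $\mathcal F$ of length $\omega_1$. Then iterate $P_G$ with finite support $\theta$ times. By (F3), $\mathcal F$ stays unbounded, so $\mathfrak b=\aleph_1$. The usual count of names, together with the Cohen reals added at limit stages, gives $\mathfrak c=\theta$.

Every subset of $X$ of size less than $\theta$ is contained in the model obtained at some stage $\alpha<\theta$. For each point $x$ of that model, densely many conditions of the remaining iteration have $(\{x\},X)$ at some coordinate $\alpha+n$, $n\in\omega$. So by (F1), the set is covered by the compact anticliques added at the stages $\alpha+n$. Hence $\kappa(G)\ge\theta$, and condition 3 holds.

Condition 3 trivially implies condition 4. This completes the proof of Theorem C. ∎

## 6. Consequences

**No basis.** There is no countable family of analytic graphs, nor even one with a $\boldsymbol\Sigma^1_2$ set of codes, such that a closed graph on $2^\omega$ is uncountably chromatic exactly when some member of the family has a Borel homomorphism into it. Such a characterization would be $\boldsymbol\Sigma^1_2$, while by Theorem B(2) the property is $\boldsymbol\Sigma^1_3$-hard under Borel reductions. The same holds for uncountable loose number.

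**Chain conditions.** The Suslin poset $P_{G_{\rm CH}}$ is ccc in ZFC, by Theorem A(1) and (F2). Under CH it is $\sigma$-centered, since $P_G$ is $\sigma$-centered whenever $\chi(G)\le\aleph_0$ [AZ, Theorem 3.9]. If CH fails it is not even $\sigma$-linked, since adjacent points $x$ give incompatible conditions $(\{x\},X)$. So both properties of this poset are equivalent to CH. Non-absoluteness of the Knaster property for Suslin ccc posets was shown in [To] and [JRS].

**Incompactness.** The classical uncountably chromatic graph whose subgraphs of size at most $\aleph_1$ are all countably chromatic has $\mathfrak c^+$ vertices [EH]. Theorem A gives one with $\mathfrak c$ vertices whenever CH fails, which is the only case in which one can exist.

**Countable colorability is not necessary for $\mathfrak b<\kappa(G)$.** Apply Theorem B(2) to a $\Sigma^1_1$ set $P$ that is not Borel. The set of $p$ for which $G_p$ satisfies condition 1 of Theorem C is coanalytic. It contains $P$, because $\lambda(G_p)\le\aleph_0$ implies condition 2. So it contains some $p\notin P$. This $G_p$ is uncountably chromatic in every forcing extension, yet $\mathfrak b<\kappa(G_p)$ can be forced.

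**Todorčević's graph.** Let $a_n\subseteq\omega$ be pairwise disjoint infinite sets, and let $g_n$ be the increasing enumeration of $n\cup a_n$. Let $G$ join $x\in2^\omega$ to each $x\circ g_n\ne x$. Whether ZFC proves $\kappa(G)\le\mathfrak b$ is left open in [AZ, Example 5.1]. It does, because condition 2 of Theorem C fails for $Q_0$.

To see this, let the sets $A_j$ be loose at $Q_0$. We build $x\notin\bigcup_jA_j$. At stage $j$, the values of $x$ have been fixed on a finite set and on finitely many of the sets $a_n$, with only finitely many ones. Put a $1$ at a new coordinate, and let $q_j\in Q_0$ be the completion of these values by zeros.

Choose $n$ beyond the last $1$ of $q_j$ such that $q_j$ has no neighbor in $A_j\cap[q_j{\restriction}n]$. Fix $x{\restriction}n=q_j{\restriction}n$, and let $x$ vanish on $a_n\setminus n$. The final $x$ has infinitely many ones, so $x\circ g_n=q_j\ne x$. Thus $x$ is a neighbor of $q_j$ in $[q_j{\restriction}n]$, and $x\notin A_j$.
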